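\documentclass[12pt]{amsart}
\usepackage{amsmath, amssymb}
\newtheorem{theorem}{\sc Theorem}[section]
\newtheorem{lemma}[theorem]{\sc Lemma}
\newtheorem{proposition}[theorem]{\sc Proposition}
\numberwithin{equation}{section}

\begin{document}
\title[Groups with BFC-covered word values]{On the nilpotency class and derived length of groups with BFC-covered word values}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A group $G$ satisfies the $(n,s)$-covering condition for a word $w$ if its $w$-values lie in $s$ translates of the set of elements having at most $n$ conjugates. Detomi, Morigi and Shumyatsky showed that $G$ is then virtually soluble if $w$ is a multilinear commutator, and virtually nilpotent of $(k,n,s)$-bounded class if $w=\gamma_k$. We sharpen both theorems.
\bigskip

\noindent{\it If the law $w=1$ forces derived length at most $d$, where $d\ge2$, then $G$ has a subgroup of $(w,n,s)$-bounded index and derived length at most $d+1$. This is best possible for every $d\geq 2$.} (Theorem \ref{soluble}.)
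\bigskip

\noindent{\it If $w=\gamma_k$, then $G$ has a subgroup of $(k,n,s)$-bounded index and class at most $k+\lceil2\sqrt k\,\rceil$. The class cannot be lowered to $k+\sqrt k-2$, even when $s=1$.} (Theorem \ref{nilpotent}.)
\end{abstract}
\maketitle

\section{Introduction}

By a theorem of B. H. Neumann \cite{bhn}, a group whose conjugacy classes have bounded size has finite derived subgroup. A much weaker restriction on conjugacy classes was met by Eberhard and Shumyatsky \cite{ES} in their work on finite groups in which $[x,y,z]=1$ holds with probability bounded away from zero. To state it, let $B_n(G)$ be the set of elements of $G$ with at most $n$ conjugates. For a word $w$, let $G_w$ be the set of $w$-values in $G$ and let $w(G)=\langle G_w\rangle$. Following \cite{DMS}, we say that $G$ satisfies the \emph{$(n,s)$-covering condition} for $w$ if
\[G_w\subseteq B_n(G)S\quad\text{for some $S\subseteq G$ with $|S|\le s$.}\]
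A quantity is called $(a,b,\dots)$-bounded if it is finite and does not exceed some function of $a,b,\dots$.

For $w=[x,y]$ it was proved in \cite{ES} that $G$ has a subgroup of $(n,s)$-bounded index and class at most $4$, and that $4$ cannot be replaced by $3$. Commutators of higher weight, left open there, were treated by Detomi, Morigi and Shumyatsky \cite{DMS}. If $w$ is a multilinear commutator on $k$ variables, they found a subgroup of bounded index and derived length at most $2k+1$. If $w=\gamma_k=[x_1,\dots,x_k]$, they found a nilpotent subgroup whose index and class are $(k,n,s)$-bounded, and showed that $\gamma_{2k-1}(G)$ is bounded-by-abelian-by-bounded. For earlier work on the case $S=\{1\}$ see \cite{DiSh,dms} and the references in \cite{DMS}.

This paper is concerned with the true size of the derived length and of the class. As usual, $\delta_d$ is the derived word on $2^d$ variables, so that $\delta_d(G)=G^{(d)}$.

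\begin{theorem}\label{soluble}
Let $d\ge2$, and let $w$ be a word such that every group with the law $w=1$ is soluble of derived length at most $d$. If $G$ satisfies the $(n,s)$-covering condition for $w$, then $G$ has a normal subgroup of $(w,n,s)$-bounded index and derived length at most $d+1$.
\end{theorem}

The theorem applies to every multilinear commutator. If there are $k\ge3$ variables, one can always take $d=k-1$ by \cite[Lemma 3.1]{DMS}, and often $d$ is much smaller. For $w=\delta_d$ the bound $2^{d+1}+1$ of \cite{DMS} becomes $d+1$, which is best possible. The words $\delta_0$ and $\delta_1$ are exceptions, since for them the correct value is $d+2$.

For $k=1,2$ the best possible class is $2,4$ respectively. This might suggest that the general answer is $2k$, or else $k+O(1)$. It turns out to be neither.

\begin{theorem}\label{nilpotent}
Let $k\ge1$ and $c=k+\lceil 2\sqrt k\,\rceil$.
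\begin{enumerate}
\item If $G$ satisfies the $(n,s)$-covering condition for $\gamma_k$, then $G$ has a normal subgroup $U$ of class at most $c$ for which $[G:U]$ and $|\gamma_c(U)|$ are $(k,n,s)$-bounded.
\item If $m\ge1$ and $m^2+m\le k+1$, there is a group in which the $\gamma_k$-values have $k$-boundedly many conjugates and every subgroup of finite index has class exactly $k+m$.
\end{enumerate}
\end{theorem}

Thus the optimal class lies between $k+\sqrt k-2$ and $k+2\sqrt k+1$. We do not determine the coefficient of $\sqrt k$, and we make no attempt to optimize the indices.

Both theorems rest on the next one. Its first part replaces $\gamma_{2k-1}(G)$ by $\gamma_k(G)$ in the result quoted above, and extends that result to all words.

\begin{theorem}\label{general}
Let $w$ be any word on $k$ variables, and let $G$ satisfy the $(n,s)$-covering condition for $w$. Then $G$ has a normal subgroup $T$ of $(k,n,s)$-bounded index such that
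\begin{enumerate}
\item $(T\cap w(G))'$ has $(k,n,s)$-bounded order;
\item if $w$ is a multilinear commutator, then $w(T)\le Z_{k+1}(T)$.
\end{enumerate}
\end{theorem}

Here $Z_i(T)$ is the $i$th centre of $T$. The plan of lowering the class by studying the top commutator as a multilinear map comes from \cite{ES}, where a structure theorem for biased multilinear maps is used. We use Ramsey's theorem instead.

\section{Two technical results}

We write $[x,y]=x^{-1}y^{-1}xy$, longer commutators are left-normed, and $X^m$ denotes a Cartesian power. The sets $B_n=B_n(G)$ are normal and closed under inversion, and $B_aB_b\subseteq B_{ab}$. If $b\in B_n$, then $G/C_G(b^G)$ embeds in the symmetric group of degree $n$. The covering condition passes to quotients. It also passes to subgroups, with $n^2$ in place of $n$: choose one $w$-value of the subgroup from each translate that contains one. A subgroup of bounded index will be replaced by its normal core without comment.

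A multilinear commutator is either a variable or a commutator of two multilinear commutators on disjoint sets of variables. For such a word $v$ and normal subgroups $N_1,\dots,N_k$ of $G$, the iterated commutator subgroup $v(N_1,\dots,N_k)$ is generated by the values $v(x_1,\dots,x_k)$ with $x_i\in N_i$. For $M\trianglelefteq G$, the three subgroup lemma gives
\begin{equation}\label{leibniz}
[v(N_1,\dots,N_k),M]\le\prod_{i=1}^k v(N_1,\dots,[N_i,M],\dots,N_k).
\end{equation}
A map is \emph{multilinear} if it is a homomorphism in each variable. By induction on $k$, the word map $v$ on $N_1\times\dots\times N_k$ is multilinear modulo the right side of \eqref{leibniz} with $M=G$.

Let $\Gamma$ be a group. Call a set $\Omega\subseteq\Gamma^m$ \emph{$(j,r)$-thin} if
\begin{itemize}
\item[(i)] for each $y\in\Omega$ there is $N\trianglelefteq\Gamma$ of index at most $r$ with $yN^m\subseteq\Omega$;
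\item[(ii)] there is $K\trianglelefteq\Gamma$ of index at most $r$ such that each $y\in\Omega$ has at most $j$ entries in $K$.
\end{itemize}
A family $(\Omega_a)_{a\in V}$ of subsets of $\Gamma^m$, indexed by a group $V$, is \emph{subadditive} if $\{a\in V: y\notin\Omega_a\}$ is a subgroup for every $y\in\Gamma^m$. We put $\Omega_X=\bigcup_{a\in X}\Omega_a$, and note that $\Omega_X=\Omega_{\langle X\rangle}$.

\begin{proposition}\label{thin}
Let $N_1,\dots,N_k$ be terms of the derived series of a soluble group of derived length $l$. Let $v$ be a multilinear commutator on $k$ variables and $V=v(N_1,\dots,N_k)$. Suppose that $(\Omega_a)_{a\in V}$ is a subadditive family in $\Gamma^m$, and that $\Omega_a$ is $(j,r)$-thin whenever $a=v(x_1,\dots,x_k)$ with $x_i\in N_i$. Then $\Omega_V$ is $(j+k,r')$-thin for some $(k,l,m,r)$-bounded $r'$.
\end{proposition}

For $k=1$ solubility is not needed.

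\begin{lemma}\label{one}
Let $V$ be any group and $(\Omega_a)_{a\in V}$ a subadditive family of $(j,r)$-thin subsets of $\Gamma^m$. Then $\Omega_V$ is $(j+1,r')$-thin for some $(m,r)$-bounded $r'$.
\end{lemma}

The two proofs start with the same reduction, where $k=1$ for the lemma. Property (i) is inherited by unions, and (ii) is trivial if $m\le j+k$. Projection onto a set of coordinates preserves thinness and subadditivity. By considering all sets of $j+k+1$ coordinates, we may therefore assume that $m=j+k+1$. We must then find a subgroup $K$ of bounded index with $\Omega_V\cap K^m=\emptyset$.

\begin{proof}[Proof of Lemma \ref{one}]
Here $m=j+2$. Choose successively $a_t\in V$, $y(t)\in\Omega_{a_t}$ and $M_t\trianglelefteq\Gamma$ of index at most $r^2$, subject to the following conditions. All entries of $y(t)$ lie in $M_1\cap\dots\cap M_{t-1}$; we have $y(t)M_t^m\subseteq\Omega_{a_t}$; and each member of $\Omega_{a_t}$ has at most $j$ entries in $M_t$. If step $t$ is impossible, then $K=M_1\cap\dots\cap M_{t-1}$ satisfies $\Omega_V\cap K^m=\emptyset$. So it suffices to rule out a sequence that is very long in terms of $m$ and $r$.

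Colour a triple $t<t'<u$ according to whether $y(t)\equiv y(t')$ modulo $M_u^m$. As $[\Gamma^m:M_u^m]\le r^{2m}$, in a large monochromatic set all these congruences hold. By Ramsey's theorem we may assume that they hold for the whole sequence. For odd $t$ put $z(t)=y(t)y(t+1)^{-1}$. Then
\[z(t)\in y(t)M_t^m,\qquad z(t)\in M_u^m\quad\text{for all odd }u\ne t.\]

Let $a$ be the product of the $a_t$ with $t$ odd, and let $K_a$ be the subgroup given by (ii) for $\Omega_a$. There are distinct odd $t_0,\dots,t_m$ such that the $z(t_i)$ are congruent modulo $K_a^m$. Define $x\in\Gamma^m$ by $x_i=z_i(t_0)z_i(t_i)^{-1}$. All entries of $x$ lie in $K_a$, so $x\notin\Omega_a$. For odd $t\ne t_0$, at least $m-1>j$ entries lie in $M_t$, so $x\notin\Omega_{a_t}$. Subadditivity gives $x\notin\Omega_{a_{t_0}}$. But $x\in y(t_0)M_{t_0}^m$, a contradiction.
\end{proof}

The descent along the derived series in the next proof is in the spirit of \cite{FM}.

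\begin{proof}[Proof of Proposition \ref{thin}]
We use induction on $k$ and, for fixed $k$, on the sum of the derived lengths of the $N_i$. We may assume that $k\ge2$ and that no $N_i$ is trivial. Put
\[D=\prod_i v(N_1,\dots,N_i',\dots,N_k).\]
By induction, $\Omega_D\cap K^m=\emptyset$ for some $K$ of bounded index. Replace $\Gamma$ by $K$ and each $\Omega_a$ by $\Omega_a\cap K^m$. Now $\Omega_a$ depends only on $aD$.

Write $v=[v_1,v_2]$, where $v_i$ has $k_i$ variables, and correspondingly $V=[V_1,V_2]$. Since $\Omega_{a^{-1}}=\Omega_a$, we may assume that a smallest $N_i$ occurs in $v_1$. Then $V_1\le N_i$ for all $i$, and \eqref{leibniz}, applied to $[V_2,V_1]$, shows that $[V_1,V]\le D$. So for $b\in V_2$ the map $a\mapsto[a,b]D$ is a homomorphism on $V_1$, and the family $(\Omega_{[a,b]})_{a\in V_1}$ is subadditive. Let $\Theta_b$ be its union. If $b$ is a value of $v_2$ on the relevant $N_i$, then by induction $\Theta_b$ is $(j+k_1,r_1)$-thin with $r_1$ bounded.

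The identities $[a,bb']=[a,b][a^b,b']$ and $[a,b^{-1}]=[a^{b^{-1}},b]^{-1}$ show that $(\Theta_b)_{b\in V_2}$ is subadditive. Its union is $\Omega_V$, so the induction hypothesis for $v_2$ finishes the proof.
\end{proof}

The second result puts a multilinear map into diagonal form.

\begin{proposition}\label{diagonal}
Let $F:\Gamma_1\times\dots\times\Gamma_c\to A$ be a multilinear map to an abelian group of order at most $r$, and let $L\ge1$. Then one of the following holds.
\begin{itemize}
\item[(a)] $F$ vanishes on $K_1\times\dots\times K_c$ for some subgroups $K_i\le\Gamma_i$ of $(c,r,L)$-bounded index.
\item[(b)] There are a partition of $\{1,\dots,c\}$ into blocks of size at least two, a nonzero $\phi\in A$, and elements $z_i(t)\in\Gamma_i$ for $1\le t\le L$, such that
\[F(z_1(t_1),\dots,z_c(t_c))=\begin{cases}\phi&\text{if $i\mapsto t_i$ is constant on each block,}\\ 0&\text{otherwise.}\end{cases}\]
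\end{itemize}
\end{proposition}

\begin{proof}
For a sequence $x(1),x(2),\dots$ in $\prod\Gamma_i$ and $\mathbf t=(t_1,\dots,t_c)$, write $F_x(\mathbf t)=F(x_1(t_1),\dots,x_c(t_c))$. Suppose that $x(1),\dots,x(t-1)$ have been chosen. Let $K_i$ be the intersection of the kernels of the homomorphisms $\Gamma_i\to A$ obtained by fixing the other variables at elements already chosen. If possible, choose $x(t)\in\prod K_i$ with $F(x(t))\ne0$.

Either (a) holds, or this gives a sequence as long as we need in terms of $c,r,L$. By construction, $F_x(\mathbf t)=0$ if the largest entry of $\mathbf t$ occurs only once. By Ramsey's theorem we may assume that $F_x(\mathbf t)$ depends only on the \emph{pattern} of $\mathbf t$, that is, on the relations $<$ and $=$ among its entries.

Put $y_i(t)=x_i((c+1)t)\,x_i((c+1)t+i)^{-1}$ and expand $F_y(\mathbf t)$ as a signed sum of $2^c$ values of $F_x$. We see that $F_y(\mathbf t)$ also depends only on the pattern of $\mathbf t$. If any entry of $\mathbf t$ occurs only once, the terms cancel in pairs and $F_y(\mathbf t)=0$. If $\mathbf t$ is constant, every term but the first has a unique largest entry, so $F_y(\mathbf t)\ne0$.

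Choose $\mathbf t$ with $\phi=F_y(\mathbf t)\ne0$ and with as many distinct entries as possible. Let the $j$th block consist of the positions of the $j$th smallest entry, and put $z_i(t)=y_i(jL+t)$ for $i$ in that block. The maximality of $\mathbf t$ gives (b).
\end{proof}

\section{Proof of Theorem \ref{general}}

We use two classical facts in their quantitative form. By Schur's theorem \cite[10.1.4]{Rob}, $|H'|$ is bounded in terms of $[H:Z(H)]$. By Dietzmann's lemma \cite[14.5.7]{Rob}, a normal set of at most $r$ elements, each of order at most $r$, generates a subgroup of $r$-bounded order.

The double count in the first lemma is adapted from the proof of the metric version of P. M. Neumann's theorem in \cite{ES}.

\begin{lemma}\label{count}
Let $P$ be a group and $f$ a function on $P\times P$. Suppose that each of the functions $f(x,\cdot)$ and $f(\cdot,y)$ factors through some quotient of $P$ of order at most $r$. Then $f$ takes at most $r^2$ values.
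\end{lemma}
\begin{proof}
We may assume that $P$ is finitely generated. It then has finitely many normal subgroups of index at most $r$, so we may assume that $P$ is finite. Given $(x_0,y_0)$, at least $|P|/r$ elements $y$ satisfy $f(x_0,y)=f(x_0,y_0)$. For each of them, at least $|P|/r$ elements $x$ satisfy $f(x,y)=f(x_0,y)$. So each nonempty fibre has at least $|P|^2/r^2$ elements.
\end{proof}

\begin{lemma}\label{closure}
If $h\in B_r(G)$ and $t\in G$ commutes with $h^e$ for some $1\le e\le r$, then the normal closure of $[h,t]$ has $r$-bounded order.
\end{lemma}
\begin{proof}
The centre of $H=\langle h^G\rangle$ has index at most $r!$, so $|H'|$ is bounded. Since $[h,t]^e\equiv[h^e,t]=1$ modulo $H'$ and $[h,t]\in B_{r^2}$, Dietzmann's lemma applies.
\end{proof}

Next comes a quantitative form of the known conciseness of words in virtually abelian groups (cf.\ \cite{TS}).

\begin{lemma}\label{concise}
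If a group $P$ has an abelian normal subgroup $V$ of index $r$ and $|P_w|\le s$, then $|w(P)|$ is $(r,s)$-bounded.
\end{lemma}
\begin{proof}
Let $Q=P/V$. For $x\in P^k$ and $v\in V^k$ we have $w(xv)=w(x)\lambda_x(v)$, where $\lambda_x:V^k\to V$ is a homomorphism determined by the action of the $x_i$ on $V$. Its image has order at most $s$, and so lies in $V_0=\{v\in V:v^{s!}=1\}$. The same formula in the split extension shows that $w(Q\ltimes V)\le Q\ltimes V_0$.

As $r$ annihilates $H^2(Q,V)$, there is a homomorphism $P\to Q\ltimes V$ inducing the identity on $Q$ and the $r$th power map on $V$. Its kernel has exponent dividing $r$. Thus each $w$-value of $P$ has order dividing $r^2s!$, and Dietzmann's lemma applies.
\end{proof}

In the rest of this section $G$ and $w$ are as in Theorem \ref{general}.

\begin{lemma}\label{small}
The derived subgroup of $\langle G_w\cap B_n\rangle$ has $(k,n,s)$-bounded order.
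\end{lemma}
\begin{proof}
Adjoin $1$ to $S$. For $x\in G^k$ write $w(x)=b(x)\sigma(x)$ with $b(x)\in B_n$ and $\sigma(x)\in S$, taking $\sigma(x)=1$ when $w(x)\in B_n$. Let $H=\langle B_n\rangle$, and call $t\in SS^{-1}$ \emph{small} if $|t^H|\le n^2$.

If $t$ is small, each element of $t^H$ has the form $t^h$ with $h$ a product of at most $n^2$ elements of $B_n$ (cf.\ \cite[Lemma 2.1]{DiSh}). Moreover $t$ commutes with $h^e$ for some $1\le e\le n^2$. By Lemma \ref{closure} there is $R\trianglelefteq G$ of bounded order which contains $[H,t]$ for all small $t$.

If $t$ is not small, choose $h_0,\dots,h_{n^2}$, each a product of at most $n^2$ elements of $B_n$, such that the $t^{h_i}$ are distinct. Let $M\trianglelefteq G$ have bounded index and centralize all the elements so chosen. Then every $t\in SS^{-1}\cap B_{n^2}M$ is small. Indeed, if $t=bu$ with $b\in B_{n^2}$ and $u\in M$, the elements $t^{h_i}=b^{h_i}u$ could not all be distinct.

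Fix $a\in B_n$, and let $x,x'\in G^k$ be congruent modulo $M_a=M\cap C_G(a^G)$. Then $b(x)^{-1}b(x')\in tM_a$, where $t=\sigma(x)\sigma(x')^{-1}$. So $t$ is small, and $a^{b(x')}\equiv a^{b(x)}$ modulo $R$. Therefore Lemma \ref{count} applies to $f(x,y)=[b(x),b(y)]R$. It follows that there are boundedly many commutators of two elements of $G_w\cap B_n$. By Lemma \ref{closure}, each has normal closure of bounded order.
\end{proof}

\begin{proof}[Proof of Theorem \ref{general} (1)]
Put $W=w(G)$. The group $G$ satisfies the $(n^2,s^2)$-covering condition for the word $v=w(x)w(x')^{-1}$ on $2k$ variables. Let $Y=G_v\cap B_{n^2}$ and $D=\langle Y\rangle\le W$. By Lemma \ref{small} we may factor out $D'$ and assume that $D$ is abelian. Note that $w$ takes at most $s$ values in $G/D$.

Let $\mathcal N$ be the set of normal subgroups of $G$ that contain $D$ and have index at most $\max(s,n^2)!$, and let $C$ be their intersection. Since $\mathcal N$ includes $C_G(W/D)$ and all $C_G(y^G)$ with $y\in Y$, we have $[D,C]=1$ and $[W,C,C]=1$. Hence $[W,C']=1$.

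A subgroup with boundedly many generators has boundedly many subgroups of any given index, so its image in $G/C$ has bounded order. In particular $A=W\cap C$ has bounded index in $W$. Thus $A=W\cap T$, where $T$ is an intersection of boundedly many members of $\mathcal N$.

The normal subgroup $E=C_C(A)$ contains $D$ and $C'$. All $w$-values of $G/E$ are therefore attained in a subgroup with at most $ks$ generators, and this subgroup meets the abelian group $C/E$ in a subgroup of bounded index. By Lemma \ref{concise}, $|WE/E|$ is bounded. As $A\cap E=Z(A)$, Schur's theorem bounds $|A'|$.
\end{proof}

If the law $w=1$ forces derived length at most $d$, then $T^{(d+1)}\le (T\cap w(G))'$. So the centralizer in $T$ of the latter subgroup has bounded index and derived length at most $d+2$.

The next lemma lets us ignore the set $S$ in long commutators.

\begin{lemma}\label{removeS}
There are normal subgroups $T$ and $Z$ of $G$ such that $[G:T]$ is $(n,s)$-bounded, $[Z,T,T,T]=1$ and $G_w\subseteq B_{n^2}Z$. For each $g\in G_w$ there is $b\in B_{n^2}$ such that
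\begin{equation}\label{replace}
[g,y_1,\dots,y_m]=[b,y_1,\dots,y_m]\qquad(y_i\in T)
\end{equation}
whenever $m\ge3$, or $m=2$ and $y_1\in T'$.
\end{lemma}
\begin{proof}
Join $g,h\in G_w$ by an edge if $gh^{-1}\in B_{n^2}$. This graph is covered by $s$ cliques, so it has at most $s$ components, each of diameter less than $2s$. The group $G$ permutes the components by conjugation. If $T_0$ is the kernel of this action, then $[g,t]\in B_{n^{4s}}$ for all $g\in G_w$ and $t\in T_0$.

Write $\bar a$ for the normal closure of $a$ in $G$, and set
\begin{equation}\label{omega}
\Omega_a=\{y\in G^m:[\bar a,\bar y_1,\dots,\bar y_m]\ne1\}.
\end{equation}
For each $y$, the set $\{a:y\notin\Omega_a\}$ is a normal subgroup. If $a\in B_r$, the subgroup $C_G(\bar a)$ shows that $\Omega_a$ is $(0,r!)$-thin. So for $g\in G_w$ the family $(\Omega_{[g,t]})_{t\in T_0}$ is subadditive, and Lemma \ref{one} with $m=2$ gives $K_g\trianglelefteq G$ of bounded index with $[\bar g,T_0,K_g,K_g]=1$. Choose one $g$ from each of the cliques. Let $Z$ be the product of their normal closures, and let $T$ be the intersection of $T_0$ and the corresponding $K_g$.

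If $g=bz$ with $z\in Z$, and $y$ lies in a normal subgroup $N$, then $[g,y]=[b,y]^z[z,y]\equiv[b,y]$ modulo $[Z,N]$. Iterating this and using $[Z,T']\le[Z,T,T]$, we get \eqref{replace}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{general} (2)]
If $k=1$, then by part (1) the subgroup $C_T(T')$ will do. Let $k\ge2$. By the remark following the proof of part (1), we may assume that $G$ is soluble of bounded derived length. Take $T$ and $Z$ from Lemma \ref{removeS}, let $m=k+1$, and intersect the sets \eqref{omega} with $T^m$. The resulting family is subadditive, and its members are empty for $a\in Z$. Hence they are $(0,(n^2)!)$-thin for $a\in G_w$. Proposition \ref{thin} gives $K\le T$ of bounded index such that $[a,y_1,\dots,y_{k+1}]=1$ for all $a\in w(G)$ and $y_i\in K$. Thus $w(K)\le Z_{k+1}(K)$. Both conclusions of the theorem pass to smaller subgroups, so one subgroup serves for both.
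\end{proof}

In the next two sections we put $e=(n^2)!$. The right side of \eqref{replace} depends only on the images of the $y_i$ in $G/C_G(b^G)$, a group of order dividing $e$.

\section{Proof of Theorem \ref{soluble}}

Take $d\ge2$ as small as possible. In the free group, $\delta_d$ is a product of some number $l$ of $w$-values and their inverses. So $G$ satisfies the $(n^l,s^l)$-covering condition for $\delta_d$, and we assume from now on that $w=\delta_d$.

Let $T$ be a normal subgroup of bounded index satisfying Theorem \ref{general} and Lemma \ref{removeS}. Put
\[u=\delta_{d-1},\qquad h=2^{d-1},\qquad U=u(T),\qquad W=U'.\]
Then $U\le\gamma_h(T)\le T'$, $W\le Z_{2h+1}(T)$, and $|W'|$ is bounded. In particular $W'\le\gamma_4(U)\le Z(T)$. So
\[\Psi(A,B,C,D)=[A,B,C,D]\]
is a multilinear map from $U^4$ to $\gamma_4(U)$, which we write additively. All this remains true when $T$ is made smaller.

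Let $U_1$ be the product of the $h$ subgroups $u(T,\dots,T',\dots,T)$. Since $U_1\le\gamma_{h+1}(T)$, the map $\Psi$ vanishes if its third or fourth argument lies in $U_1$.

\begin{lemma}\label{linear}
After replacing $T$ by a subgroup of bounded index, $\Psi$ vanishes whenever any of its arguments lies in $U_1$.
\end{lemma}
\begin{proof}
The Jacobi identity in the associated Lie ring of $U$ gives
\begin{align*}
\Psi(A,B,C,D)-\Psi(A,C,B,D)&=-\Psi(B,C,A,D),\\
\Psi(A,B,C,D)-\Psi(A,B,D,C)&=\Psi(C,D,B,A)-\Psi(C,D,A,B).
\end{align*}
So for $A\in U_1$ the function $f_A(x,y,z)=\Psi(A,u(x),u(y),u(z))$ is symmetric in $x,y,z\in T^h$. Let $\Omega_A\subseteq T^{3h}$ be the set where $f_A\ne0$. These sets form a subadditive family.

Suppose that $A\in U_1$ is a $u$-value. Then $[A,u(x)]$ is a $w$-value. By \eqref{replace}, for fixed $x$ the function $f_A$ depends only on the entries of $y$ and $z$ modulo a normal subgroup of index at most $e$. By symmetry, Lemma \ref{count} applies to $(x,y)\mapsto f_A(x,y,\cdot)$. Thus only boundedly many functions $f_A(x,y,\cdot)$ occur, and there is a single $N\trianglelefteq T$ of bounded index such that all of them depend only on $z$ modulo $N$. By symmetry again, $f_A$ depends only on its $3h$ entries modulo $N$. In particular it vanishes if an entry lies in $N$. So $\Omega_A$ is $(0,r)$-thin with $r$ bounded.

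Apply Proposition \ref{thin} to each of the factors defining $U_1$. As $h<3h$, there is $K\le T$ of bounded index such that $f_A$ vanishes on $K^{3h}$ for all $A\in U_1$. Replacing $T$ by $K$ settles the first argument of $\Psi$, and the second follows by antisymmetry.
\end{proof}

\begin{proof}[Proof of Theorem \ref{soluble}]
The word $u$ is multilinear on $T$ modulo $U_1$. By Lemma \ref{linear}, $\Psi(u(\mathbf x_1),\dots,u(\mathbf x_4))$ is multilinear in the $4h$ entries of $\mathbf x_1,\dots,\mathbf x_4\in T^h$. Raising the last entry to the power $e$ and using \eqref{replace}, we see that $\gamma_4(U)$ has exponent dividing $e$. As $|W'|$ is bounded, there is a homomorphism $\lambda$ from $\gamma_4(U)$ to an abelian group of bounded order which is injective on $W'$.

Let $I_1,\dots,I_4$ be disjoint sets indexing the entries of $\mathbf x_1,\dots,\mathbf x_4$. For a permutation $\pi$ of $1,2,3,4$ put
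\[F_\pi=\lambda\Psi(u(\mathbf x_{\pi(1)}),\dots,u(\mathbf x_{\pi(4)})).\]
Apply Proposition \ref{diagonal} to $F=(F_\pi)_\pi$ with $L=(s+1)(e+1)$. In case (a) there is $K\le T$ of bounded index with $\gamma_4(u(K))\le\ker\lambda$. Then $K^{(d+1)}\le W'\cap\ker\lambda=1$, as required. Suppose then that (b) holds, with $\phi=(\phi_\pi)_\pi$. We first prove the following.
\begin{itemize}
\item[$(*)$] {\it If $\phi_\pi\ne0$, each block consists of one index from $I_{\pi(1)}\cup I_{\pi(2)}$ and one from $I_{\pi(3)}\cup I_{\pi(4)}$.}
\end{itemize}
Call these two kinds of indices early and late. There are equally many of each kind and no block is a singleton, so it suffices to show that no block $P$ contains two late indices $i,j$. If it does, substitute $z_l(1)$ in each position $l\notin P$, and $z_l(1)\cdots z_l(L)$ in each early position $l\in P$. This fixes the $w$-value formed from the early variables. Substitute $z_i(t')$ in position $i$, and $z_l(t)$ in the other late positions of $P$. Then $F_\pi$ equals $\phi_\pi$ if $t=t'$ and $0$ otherwise. But by \eqref{replace} it depends on $z_i(t')$ only through a fixed quotient of order at most $e<L$. This contradiction proves $(*)$.

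We may assume that $\phi_{1234}\ne0$. We have $\phi_{1234}+\phi_{2314}+\phi_{3124}=0$, and $\phi$ is antisymmetric in the first two subscripts. So, after interchanging $I_1$ and $I_2$ if necessary, also $\phi_{2314}\ne0$. By $(*)$, the blocks match $I_4$ with $(I_1\cup I_2)\cap(I_2\cup I_3)=I_2$.

Write $u(\mathbf x_2)=\delta_{d-2}([x_p,x_q],\dots)$, and let $p',q'\in I_4$ be matched with $p,q\in I_2$. In all positions $l$ other than these four, substitute $z_l(1)$. Put $A=u(\mathbf x_1)$ and $C=u(\mathbf x_3)$. Let $D(t,t')$ be the value of $u(\mathbf x_4)$ with $z_{p'}(t)$ and $z_{q'}(t')$ in positions $p'$ and $q'$. For $J\subseteq\{1,\dots,L\}$, let $Q_J$ be obtained from $u(\mathbf x_2)$ by replacing $[x_p,x_q]$ with $\prod_{t\in J}[z_p(t),z_q(t)]$.

Both $A$ and $Q_J$ are $\delta_{d-2}$-values, so $g_J=[A,Q_J,C]$ is a $\delta_d$-value. Since $\delta_{d-2}$ is multilinear on $T'$ modulo $U_1$, we have $Q_J\equiv\prod_{t\in J}Q_{\{t\}}$ modulo $U_1$. Hence $\lambda([g_J,D(t,t')])$ equals $\phi_{1234}$ if $t=t'\in J$, and $0$ otherwise.

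Take $s+1$ disjoint sets of size $e+1$. By the covering condition, two of them, say $J$ and $J'$, satisfy $g=g_Jg_{J'}^{-1}\in B_{n^2}$. For $t,t'\in J$ we have $\lambda([g,D(t,t')])\ne0$ exactly when $t=t'$. However, there are distinct $t,t'\in J$ with $z_{q'}(t)\equiv z_{q'}(t')$ modulo $C_G(g^G)$, and for these $[g,D(t,t')]=[g,D(t,t)]$. So case (b) cannot occur.
\end{proof}

\section{Proof of Theorem \ref{nilpotent} (1)}

The class is lowered one step at a time.

\begin{proposition}\label{step}
Let $k\ge4$ and $c\ge k+2\sqrt k$. Suppose that $G$ is nilpotent of class at most $c$ and satisfies the $(n,s)$-covering condition for $\gamma_k$. Then $G$ has a subgroup $K$ for which $[G:K]$ and $|\gamma_c(K)|$ are $(c,n,s)$-bounded.
\end{proposition}

\begin{proof}
Put $\rho=\lfloor\sqrt k\rfloor+1\ge3$ and $N=c-\rho\ge k$. Let $T$ be as in Lemma \ref{removeS}. The word $\gamma_c$ is multilinear on $T$, and \eqref{replace} gives $[x_1,\dots,x_{c-1},x_c^e]=1$. So $\gamma_c(T)$ has exponent dividing $e$, and $\Lambda=\mathrm{Hom}(\gamma_c(T),\mathbb Z/e\mathbb Z)$ separates its elements.

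In the free Lie ring on $\xi_1,\dots,\xi_c$, let $\mathcal L$ be the span of the monomials involving each generator exactly once. It is spanned by the left-normed ones. For $\mu\in\mathcal L$ and $x\in T^c$, let $\mu(x)\in\gamma_c(T)$ be the value of $\mu$ at the elements $x_iT'$ of the associated Lie ring of $T$. Define
\[F:\Lambda\times T^c\to\mathrm{Hom}(\mathcal L,\mathbb Z/e\mathbb Z),\qquad F(\lambda,x)(\mu)=\lambda(\mu(x)).\]
Give the variable $\lambda$ the index $0$, and apply Proposition \ref{diagonal} with $L=e+1$. In case (a), a subgroup of bounded index in $\Lambda$ annihilates $\gamma_c(K)$ for some $K$ of bounded index. Then $|\gamma_c(K)|$ is bounded, as required.

Suppose that (b) holds. Thus $\{0,\dots,c\}$ is divided into blocks, and $\phi:\mathcal L\to\mathbb Z/e\mathbb Z$ is nonzero. After renumbering, $\phi([\xi_1,\dots,\xi_c])\ne0$. Call the indices $1,\dots,N$ \emph{inner}, and the remaining $\rho+1$ indices, including $0$, \emph{outer}.

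A \emph{grouping} is a set of Lie monomials $a_1,\dots,a_p$ which together involve each of $\xi_1,\dots,\xi_N$ exactly once, involve no other generator, and satisfy
\[\phi([\nu,\xi_{N+1},\dots,\xi_c])\ne0\]
for some Lie product $\nu$ of $a_1,\dots,a_p$, each used once. The set $\{\xi_1,\dots,\xi_N\}$ is a grouping. Replacing a member of a grouping by the generators it involves gives another grouping. Declare two indices equivalent if they lie in the same block or occur in the same $a_l$. The classes of the equivalence relation so generated are the \emph{components} of the grouping.
\begin{itemize}
\item[(A)] {\it If a grouping has $p\ge k$ members, no component contains two outer indices.}
\end{itemize}
Suppose that a component $E$ contains distinct outer indices $i,j$, where $i\ne0$. Number the members so that $\mu=[a_1,\dots,a_p,\xi_{N+1},\dots,\xi_c]$ satisfies $\phi(\mu)\ne0$. Let $a_l(t)\in T$ be the group commutator with the bracketing of $a_l$, evaluated at $z_1(t),\dots,z_N(t)$. Put $g_l=a_l(1)\cdots a_l(L)$ if the indices of $a_l$ lie in $E$, and $g_l=a_l(1)$ otherwise. As $p\ge k$, the element $g=[g_1,\dots,g_p]$ is a $\gamma_k$-value.

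Put $y_i=z_i(t')$. For the other outer indices $l$, put $y_l=z_l(t)$ if $l\in E$ and $y_l=z_l(1)$ if $l\notin E$. Thus $y_0\in\Lambda$. Expanding in the associated Lie ring, we write
\[y_0([g,y_{N+1},\dots,y_c])\]
as a sum of terms $F(z_0(t_0),\dots,z_c(t_c))(\mu)$, in which the parameters are constant on the indices of each member. In a nonzero term they are also constant on blocks, and hence on $E$. So the sum is $\phi(\mu)$ if $t=t'$, and $0$ otherwise. On the other hand $\rho\ge3$, so by \eqref{replace} the sum depends on $z_i(t')$ only through a fixed quotient of order at most $e<L$. This contradiction proves (A).
\begin{itemize}
\item[(B)] {\it If a grouping is split into two nonempty families, then there are members $a,a'$, one from each family, such that replacing them by $[a,a']$ gives a grouping.}
\end{itemize}
Indeed, take the free Lie ring on $a_1,\dots,a_p$ and factor out the ideal generated by all such $[a,a']$. In the quotient the two families generate commuting subrings, so $\nu$ becomes zero. Hence $\nu$ is a linear combination of products of $a_1,\dots,a_p$, each of which contains some $[a,a']$ as a factor. One of these products can take the place of $\nu$, and (B) follows.

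We now build a grouping that contradicts (A). Put $r=\rho+1$ and start with $\{\xi_1,\dots,\xi_N\}$, whose components are the blocks. By (A), the outer indices lie in distinct components $E_1,\dots,E_r$. Each of these contains an inner index, because no block is a singleton. There are at most $(c+1)/2-r$ other blocks.

Let $E_1,\dots,E_r$ take turns in cyclic order. On the turn of $E_i$, apply (B) to the members inside and outside $E_i$. Either $E_i$ absorbs one block which has not been touched before, or it merges with some $E_j$. In the latter case we stop. This must happen, after $f\le(c+1)/2-r$ turns of the first kind.

Suppose that $E_i$ had $q$ turns before the last one. Then either $E_j$ had $q$ turns and $f\ge rq$, or it had $q+1$ turns and $f\ge rq+1$. The number of brackets formed inside the merged component is accordingly
\[2q+1\le\frac{c+1}{r}-1\qquad\text{or}\qquad 2q+2\le\frac{c-1}{r}.\]
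In both cases it is at most $(c-1)/r$. Break up all members outside the merged component into generators. We obtain a grouping with $p\ge N-(c-1)/r$ members, in which one component contains two outer indices. Finally,
\[r(p-k+1)\ge\rho(c-k)-\rho^2-k+2\ge 2-(\rho-\sqrt k)^2>0.\]
Hence $p\ge k$, contrary to (A).
\end{proof}

\begin{proof}[Proof of Theorem \ref{nilpotent} (1)]
By Theorem \ref{general} (2) we may assume that $G$ has class at most $2k$. If $k\le3$, then $2k<c$ and we are done. Otherwise apply Proposition \ref{step} for the classes $2k,2k-1,\dots,c$ in turn, each time passing to the subgroup obtained and factoring out its lower central term of bounded order. This yields a subgroup $K$ for which $[G:K]$ and $|\gamma_c(K)|$ are bounded. Take $U$ to be the core of $C_K(\gamma_c(K))$.
\end{proof}

\section{Examples}

Like the example of class $4$ in \cite{ES}, our groups come from graded algebras defined by multilinear forms.

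Consider a partition of $\{1,\dots,c\}$ into blocks of size at least two. Let $J\subseteq\{1,\dots,c\}$ be an interval, divided into at least $k$ nonempty subintervals. The blocks and the subintervals together generate an equivalence relation. We call the partition \emph{$k$-separated} if, for every such $J$ and every such division, no two distinct indices outside $J$ are equivalent.

\begin{lemma}\label{example}
Suppose that $\{1,\dots,c\}$ has a $k$-separated partition. Then there is a group $G$ of class $c$ in which the $\gamma_k$-values have $c$-boundedly many conjugates, and in which no subgroup of finite index satisfies a multilinear commutator law on $c$ variables.
\end{lemma}
\begin{proof}
Let $V_1,\dots,V_c$ be copies of the $\mathbb F_2$-space with basis $e_1,e_2,\dots$. For $0\le a\le b\le c$ put $R_{ab}=V_{a+1}\otimes\dots\otimes V_b$, with $R_{aa}=\mathbb F_2$. Make $R=\bigoplus R_{ab}$ a unital algebra, the product on $R_{ab}\times R_{a'b'}$ being the tensor product if $b=a'$ and zero otherwise. Define a linear form $\tau$ on $R_{0c}$ by letting $\tau(e_{t_1}\otimes\dots\otimes e_{t_c})$ be $1$ if $i\mapsto t_i$ is constant on each block, and $0$ otherwise. Extend $\tau$ by zero to the other summands. Let $I$ be the ideal $\{x:\tau(RxR)=0\}$, and let $G$ be the image of $1+\bigoplus_{a<b}R_{ab}$ in $R/I$. This group has class at most $c$.

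Let $x\in R_{ab}$ be a product of at least $k$ elements, each taken from some $R_{ij}$ with $i<j$. For $y_i\in V_i$, the expression $\tau(y_1\cdots y_a\,x\,y_{b+1}\cdots y_c)$ factors over the equivalence classes described above. Each class involves at most one $y_i$, so the expression is a constant times a product of linear forms $\ell_i(y_i)$. Therefore $y_{i+1}\cdots y_a\,x\,y_{b+1}\cdots y_j$ lies in $I$ as soon as one of its factors $y_l$ lies in $\ker\ell_l$. So each $R_{ia}xR_{bj}$ has dimension at most one modulo $I$, and $x$ generates an ideal of $c$-bounded order in $R/I$. If $g$ is a $\gamma_k$-value, then $g-1$ is a sum of $c$-boundedly many such products. Hence $|g^G|$ is $c$-bounded.

Let $T\trianglelefteq G$ have finite index. Choose distinct $t_0,\dots,t_c$ such that, for each $i$, the elements $1+e_{t_0},\dots,1+e_{t_c}$ of $1+V_i$ have the same image in $G/T$. Put $v_i=e_{t_0}-e_{t_i}\in V_i$. Then $1+v_i\in T$, and $\tau(v_1\cdots v_c)=1$ because no block is a singleton. Any multilinear commutator, evaluated at $1+v_1,\dots,1+v_c$ from left to right, equals $1+v_1\cdots v_c\ne1$.
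\end{proof}

\begin{proof}[Proof of Theorem \ref{nilpotent} (2)]
By Lemma \ref{example} it is enough to find a $k$-separated partition of $\{1,\dots,k+m\}$. Note that $k\ge m$. Define the \emph{depth} of an index $i$ to be $\min(i,k+m+1-i)$. To each index of depth $\alpha<m$ assign a path with $\lceil(m-\alpha)/2\rceil$ edges, called its \emph{leg}. Form a tree by identifying one end of every leg with a vertex $o$. This tree has $2\lfloor m^2/4\rfloor$ edges.

Since $k+1-m\ge m^2$, there is a walk $f(m),f(m+1),\dots,f(k+1)$ from $o$ to $o$ which goes out and back along each leg and spends its remaining steps at $o$. For an index $i$ of depth less than $m$, let $f(i)$ be the free end of its leg. Our blocks are the fibres of $f$. Each has at least two elements.

Let an interval $J$ be divided into at least $k$ subintervals, and let $q$ be the number of indices outside $J$. At most $|J|-k=m-q$ pairs $\{l,l+1\}$ lie in a common subinterval; in particular $q\le m$. Let $i,j\notin J$ be distinct, with depths $\alpha,\beta\le m$. If they lie on the same side of $J$, then $\alpha\ne\beta$ and $q\ge\max(\alpha,\beta)$. Otherwise $q\ge\alpha+\beta$. In both cases the number of pairs is less than
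\[\frac{m-\alpha}{2}+\frac{m-\beta}{2}.\]

If $i$ and $j$ were equivalent, the edges $\{f(l),f(l+1)\}$ arising from these pairs would connect $f(i)$ to $f(j)$. As $i\notin J$, any such edge which meets the leg of $i$ away from $o$ is an edge of that leg. The same holds for $j$. (An index of depth $m$ is mapped to $o$, and we regard its leg as empty.) So the connecting path would use every edge of both legs, and there are too few pairs for this.
\end{proof}

We close with the claims of sharpness made after Theorem \ref{soluble}. For $d\ge2$, apply Lemma \ref{example} with $c=k=2^d$ and a single block. The $\delta_d$-values of the resulting group are central, and no subgroup of finite index has derived length at most $d$. So $d+1$ is optimal for $\delta_d$.

For $\delta_0=\gamma_1$ use the single block $\{1,2\}$, which is $1$-separated. For $\delta_1=\gamma_2$ use the partition $\{1,3\},\{2,4\}$, which is $2$-separated. In these groups every subgroup of finite index has derived length $2$ and $3$ respectively. So for $d\le1$ the bound $d+2$ obtained in Section 3 is attained.

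\begin{thebibliography}{9}

\bibitem{dms} E. Detomi, M. Morigi, P. Shumyatsky, BFC-theorems for higher commutator subgroups, Q. J. Math. 70 (2019), 849--858.

\bibitem{DMS} E. Detomi, M. Morigi, P. Shumyatsky, On groups with BFC-covered word values, J. Algebra 659 (2024), 132--147.

\bibitem{DiSh} G. Dierings, P. Shumyatsky, Groups with boundedly finite conjugacy classes of commutators, Q. J. Math. 69 (2018), 1047--1051.

\bibitem{ES} S. Eberhard, P. Shumyatsky, Probabilistically nilpotent groups of class two, Math. Ann. 388 (2024), 1879--1902.

\bibitem{FM} G. A. Fern\'andez-Alcober, M. Morigi, Outer commutator words are uniformly concise, J. London Math. Soc. 82 (2010), 581--595.

\bibitem{bhn} B. H. Neumann, Groups covered by permutable subsets, J. London Math. Soc. 29 (1954), 236--248.

\bibitem{Rob} D. J. S. Robinson, A Course in the Theory of Groups, 2nd ed., Springer, New York, 1996.

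\bibitem{TS} R. F. Turner-Smith, Finiteness conditions for verbal subgroups, J. London Math. Soc. 41 (1966), 166--176.

\end{thebibliography}
\end{document}
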